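\documentclass[aps,pre,reprint,twocolumn,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb,mathtools}
\newcommand{\A}{\mathcal{A}}
\newcommand{\veff}{v_\textrm{eff}}
\newcommand{\vact}{v_\textrm{act}}
\newcommand{\Deff}{D_\textrm{eff}}

\begin{document}

\title{Run-and-tumble dynamics with non-reciprocal transitions:\\ optimal bounds on the displacement statistics for any number of states}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how strongly internal irreversibility can change the long-time displacement statistics of a run-and-tumble particle with any finite number of internal states and arbitrary transition rates. The large-deviation function of the displacement is known to be no smaller than that of a reversible reference particle. We prove that it exceeds that of the reversible particle closest in Hellinger distance by at most the factor $1+\tanh^2(\A/4n)\cot^2(\pi/2n)$, where $\A$ and $n$ bound the affinities and the lengths of the internal cycles. The factor is attained for every $\A$ and $n$. For the model with three velocity states $\{-v,0,+v\}$, compared with the reversible model of equal occupations and lifetimes, the optimal factor is $1+\tanh^2(\A/8)$. It drops to $1+\frac13\tanh^2(\A/6)$ on the manifold of vanishing drift. Among irreversible three-state models, this manifold is exactly the set where the suppression of diffusion also bounds the suppression of every rare fluctuation.
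\end{abstract}

\maketitle

\section{Introduction}

The velocity of a self-propelled particle is set by internal machinery that works away from equilibrium \cite{Bechinger}. Run-and-tumble models represent this machinery by a Markov chain on a few velocity states \cite{Tailleur}, which often include a state of rest \cite{Basu,Breoni}. With three or more states the chain can carry a stationary current, and one may ask how much this current affects transport.

Romo-Cruz and Sevilla \cite{RCS} recently studied the states $\{-v,0,+v\}$ with six independent rates. They solved the model in Fourier-Laplace variables, described its long-time regime by a drift and a diffusion coefficient, and identified the manifold of rates on which the drift vanishes. Their long-time analysis concerns the Gaussian center of the displacement distribution. The rest of the distribution is described by a rate function $I(u)$, the exponential cost per unit time of sustaining a mean velocity $u$.

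For general chains the sign of the effect is known. Stationary currents can only lower the diffusion coefficient and raise $I(u)$ relative to the symmetrized chain \cite{vGGR,Bierkens,RBS}. Less is known about its size. At the Gaussian level it is limited by the entropy production combined with kinetic coefficients \cite{Dechant,Maekawa}. Cycle affinities are known to limit current fluctuations \cite{PBS}, the asymmetry of cross-correlations \cite{OIK} and the relaxation spectrum \cite{KOI}. For the large deviations of occupation times, which determine $I(u)$, the closest result we know is an upper bound by Kaiser, Jack and Zimmer \cite{KJZ}. It adds to the reversible rate function a term that stays positive at the stationary state. It therefore limits neither the ratio of the two rate functions nor the diffusion coefficient.

In this work we obtain the optimal limit on that ratio. It holds at every $u$, for any network and any assignment of velocities, and it involves only the affinities and lengths of the cycles. We then find the optimal constants for the model of Ref.~\cite{RCS}, both on and off its diffusive manifold, and we correct its diffusion coefficient at nonzero drift.

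Section~\ref{sec:model} defines the model and two reversible references. The general bounds are stated and proved in Sect.~\ref{sec:bounds}. In Sect.~\ref{sec:cases} we show that they are optimal, treat the three-state model, and apply them to particles with hidden states. Section~\ref{sec:conc} concludes, and two auxiliary inequalities are proved in the appendices.

\section{Run-and-tumble model with $N$ internal states}
\label{sec:model}

\subsection{The stochastic process}

The internal state $\sigma(t)\in\{1,\dots,N\}$ is an irreducible Markov chain that jumps from $i$ to $j$ at rate $\vartheta_i^j\ge0$. Its generator $L$ has off-diagonal entries $\vartheta_i^j$ and diagonal entries $-R_i$, with $R_i=\sum_{j\ne i}\vartheta_i^j$. The position obeys
\begin{equation}
\frac{d}{dt}x(t)=v_{\sigma(t)}+\xi(t),\qquad x(0)=0,
\end{equation}
where $\xi$ is an independent Gaussian white noise with diffusion coefficient $D$. Different states may share a velocity. We work with the active part of the motion, $D=0$, and restore the noise in Sect.~\ref{sec:noise}.

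\subsection{The stationary fluxes and the reversible references}

Let $p_i>0$ be the stationary distribution and $Q_{ij}=p_i\vartheta_i^j$ the stationary fluxes. An \emph{edge} $e$ is a pair of states with $Q_{ij}+Q_{ji}>0$, oriented $i\to j$ so that the current $J_e=Q_{ij}-Q_{ji}$ is nonnegative. Its force is $f_e=\ln(Q_{ij}/Q_{ji})\in[0,\infty]$. We define
\begin{equation}
b_e=\tanh\frac{f_e}{4},\qquad
m_e=\frac14\Bigl(\sqrt{Q_{ij}}+\sqrt{Q_{ji}}\Bigr)^2,
\end{equation}
and call $b_e\in[0,1]$ the \emph{bias} of the edge. With $c_e=(Q_{ij}+Q_{ji})/2$ one has
\begin{equation}\label{eq:param}
\begin{aligned}
Q_{ij}&=m_e(1+b_e)^2,& J_e&=4m_eb_e,\\
Q_{ji}&=m_e(1-b_e)^2,& c_e&=m_e(1+b_e^2).
\end{aligned}
\end{equation}

A \emph{current cycle} $\gamma$ is a closed path through $n_\gamma\ge3$ distinct states along which every current is positive. Its affinity is
\begin{equation}
\A_\gamma=\sum_{e\in\gamma}f_e=\ln\prod_{(i\to j)\in\gamma}\frac{\vartheta_i^j}{\vartheta_j^i},
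\end{equation}
which is infinite if some step cannot be reversed. Throughout, $n\ge3$ and $\A\le\infty$ are upper bounds on $n_\gamma$ and $\A_\gamma$ over all current cycles. For $N\ge3$ one may always take $n=N$ and let $\A$ be the largest affinity of any cycle of the network, which requires no knowledge of $p$.

We compare the particle with two reversible particles that have the same velocities and the same $p$, and hence the same drift.

\paragraph{The symmetrized particle (S).} Its rates are $c_e/p_i$. It has the same exit rates $R_i$ as the original particle and the same total jump frequency on each edge. This is the reference used in Refs.~\cite{vGGR,KJZ,Maekawa}.

\paragraph{The Hellinger particle (H).} Its rates are $m_e/p_i$. The flux $m_e$ minimizes $(\sqrt m-\sqrt{Q_{ij}})^2+(\sqrt m-\sqrt{Q_{ji}})^2$, so this is the closest reversible chain in Hellinger distance \cite{Choi}.

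Both references coincide with the original particle when detailed balance holds. Unequal rates $\vartheta_i^j\neq\vartheta_j^i$ do not by themselves break it. For example, the chain $-v\leftrightarrow0\leftrightarrow+v$ considered in Ref.~\cite{RCS} has no current cycle and is reversible.

\subsection{The long-time distribution of the displacement}

We use the following standard facts about finite irreducible chains \cite{DV,dH}. The limit $\Lambda(q)=\lim_{t\to\infty}t^{-1}\ln\langle e^{qx(t)}\rangle$ is the largest real eigenvalue of $L+qV$, where $V=\textrm{diag}(v_i)$. The mean velocity $x(t)/t$ satisfies a large-deviation principle,
\begin{equation}\label{eq:LDP}
\begin{gathered}
\textrm{Prob}\bigl[x(t)\approx ut\bigr]\asymp e^{-tI(u)},\\
I(u)=\sup_q\bigl[qu-\Lambda(q)\bigr],
\end{gathered}
\end{equation}
and $\Lambda$ is in turn the Legendre transform of $I$. The transport coefficients are given by
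\begin{equation}\label{eq:expansion}
\Lambda(q)=\veff\,q+\Deff\,q^2+O(q^3),
\end{equation}
where $\veff=\sum_ip_iv_i$ and the variance of $x(t)$ grows as $2\Deff t$.

The rate function also has the representation
\begin{equation}\label{eq:contraction}
I(u)=\min\Bigl\{F(\mu):\ \textstyle\sum_i\mu_iv_i=u\Bigr\},
\end{equation}
where $\mu$ is a probability vector and $F$ is the Donsker-Varadhan functional
\begin{equation}\label{eq:DV}
F(\mu)=\sup_{\psi>0}\sum_{i\ne j}\mu_i\vartheta_i^j\Bigl(1-\frac{\psi_j}{\psi_i}\Bigr).
\end{equation}
For a reversible chain the supremum is explicit. Put $g_i=\sqrt{\mu_i/p_i}$ and, on an edge $i\to j$,
\begin{equation}
d_e=g_j-g_i,\qquad w_e=g_ig_j .
\end{equation}
Then
\begin{equation}\label{eq:Dirichlet}
F_S(\mu)=\sum_ec_ed_e^2,\qquad F_H(\mu)=\sum_em_ed_e^2 .
\end{equation}
The subscripts $S$ and $H$ label all quantities of the two references.

\section{Bounds on the rate function $I(u)$}
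\label{sec:bounds}

Our main result is that, for all rates, all velocities and all $u$,
\begin{subequations}\label{eq:main}
\begin{gather}
I_H(u)\le I_S(u)\le I(u)\le K(n,\A)\,I_H(u),\\
K(n,\A)=1+\tanh^2\Bigl(\frac{\A}{4n}\Bigr)\cot^2\Bigl(\frac{\pi}{2n}\Bigr).
\end{gather}
\end{subequations}
The first inequality follows from $m_e\le c_e$, and the second is known \cite{vGGR,Bierkens}. The new statement is the third. By Eq.~\eqref{eq:contraction} it follows from
\begin{equation}\label{eq:level2}
F(\mu)\le K(n,\A)\,F_H(\mu),
\end{equation}
which we now prove. We may assume that all $\mu_i$ are positive, because $F$ is lower semicontinuous and $F_H$ is continuous.

\subsection{The edge form of $F(\mu)$}

As in Ref.~\cite{KJZ}, we substitute $\psi_i=g_ie^{-\phi_i}$ in Eq.~\eqref{eq:DV}. Let $\delta_e=\phi_j-\phi_i$. Stationarity implies $\sum_{i\ne j}Q_{ij}g_i^2=\sum_ec_e(g_i^2+g_j^2)$, so that
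\begin{equation}\label{eq:edgeform}
F(\mu)=F_S(\mu)+\sup_\phi\sum_ew_eX_e,
\end{equation}
with $X_e=2c_e-Q_{ij}e^{-\delta_e}-Q_{ji}e^{\delta_e}$.

On an edge without current, $X_e=2c_e(1-\cosh\delta_e)\le0$. On the other edges, completing the square with Eq.~\eqref{eq:param} gives
\begin{equation}\label{eq:X}
X_e=J_eb_e(1-y_e^2),\quad
y_e=\Bigl|\cosh\frac{\delta_e}{2}-\frac1{b_e}\sinh\frac{\delta_e}{2}\Bigr|.
\end{equation}
The bound of Ref.~\cite{KJZ} amounts to setting every $y_e$ to zero. However, the $y_e$ around a cycle cannot all be small.

The function inside the modulus satisfies $Y''=Y/4$, so its modulus is convex in $\delta_e$. The tangent at $\delta_e=0$ gives $y_e\ge1-\delta_e/2b_e$. Since the $\delta_e$ sum to zero around a cycle,
\begin{equation}\label{eq:constraint}
\sum_{e\in\gamma}b_e(y_e-1)\ge0
\end{equation}
for every current cycle $\gamma$.

\subsection{The inequality on a single cycle}

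Let $s=s_\gamma>0$ be the solution of
\begin{equation}\label{eq:s}
\sum_{e\in\gamma}\arctan\frac{b_e}{s}=\frac\pi2 .
\end{equation}
It exists and is unique, because the left side decreases from $n_\gamma\pi/2$ to $0$. We show that any $y_e\ge0$ obeying Eq.~\eqref{eq:constraint} satisfy
\begin{equation}\label{eq:cycle}
4\sum_{e\in\gamma}b_ew_e(1-y_e^2)\le\sum_{e\in\gamma}\Bigl(\frac{s^2}{b_e}-b_e\Bigr)d_e^2 .
\end{equation}

We use a discrete Wirtinger inequality, proved in Appendix~\ref{app:W}. If $\alpha_e\in(0,\pi)$ and $\sum\alpha_e=\sum\theta_e=\pi$, then
\begin{equation}\label{eq:W}
2\sum_{e\in\gamma}w_e\tan\frac{\alpha_e}{2}
\biggl[1-\frac{\sin^2(\theta_e/2)}{\sin^2(\alpha_e/2)}\biggr]
\le\sum_{e\in\gamma}d_e^2\cot\alpha_e .
\end{equation}
We take $\alpha_e=2\arctan(b_e/s)$. These angles sum to $\pi$ by Eq.~\eqref{eq:s}.

To choose the $\theta_e$, set
\begin{equation}
\theta_e^0=\alpha_e+2(y_e-1)\tan\frac{\alpha_e}{2}.
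\end{equation}
Equation~\eqref{eq:constraint} says that $\sum\theta_e^0\ge\pi$. Hence there is an $\eta\in(0,1]$ for which the angles $\theta_e=\eta\max(\theta^0_e,0)$ sum to $\pi$, and these lie in $[0,\pi]$. If $\theta_e>0$, then $\theta_e\le\theta_e^0$, and concavity of the sine gives
\begin{equation}
0\le\sin\frac{\theta_e}{2}
\le\sin\frac{\alpha_e}{2}+\frac{\theta_e-\alpha_e}{2}\cos\frac{\alpha_e}{2}
\le y_e\sin\frac{\alpha_e}{2}.
\end{equation}
If $\theta_e=0$, then $\sin(\theta_e/2)\le y_e\sin(\alpha_e/2)$ holds trivially. The bracket in Eq.~\eqref{eq:W} is therefore at least $1-y_e^2$. Multiplying Eq.~\eqref{eq:W} by $2s$ and using $2s\cot\alpha_e=s^2/b_e-b_e$ proves Eq.~\eqref{eq:cycle}.

It remains to bound $s_\gamma$. The function $f\mapsto\arctan[s^{-1}\tanh(f/4)]$ is concave for $f\ge0$. Jensen's inequality applied to Eq.~\eqref{eq:s} gives
\begin{equation}\label{eq:sbound}
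s_\gamma\le\tanh\Bigl(\frac{\A_\gamma}{4n_\gamma}\Bigr)\cot\Bigl(\frac{\pi}{2n_\gamma}\Bigr).
\end{equation}
For $\A_\gamma=\infty$ the same bound follows from $b_e\le1$. Both $n\tanh(\A/4n)$ and $n^{-1}\cot(\pi/2n)$ increase with $n$, towards $\A/4$ and $2/\pi$ respectively. Consequently
\begin{equation}\label{eq:Kmono}
1+s_\gamma^2\le K(n,\A)\le1+\frac{\A^2}{4\pi^2}.
\end{equation}

\subsection{The sum over cycles}

We decompose the current into cycles aligned with it, as in Refs.~\cite{PBS,OIK}:
\begin{equation}
J_e=\sum_{\gamma\ni e}J_\gamma,\qquad J_\gamma\ge0 .
\end{equation}
To construct the decomposition, follow positive currents until a state repeats, which is possible because the current is conserved. Subtract the smallest current on the resulting cycle, and iterate. Each step removes the current from at least one edge.

On an edge with current, $c_e=J_e(b_e^{-1}+b_e)/4$. For any $\phi$, these edges contribute to the right side of Eq.~\eqref{eq:edgeform} the amount
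\begin{equation}\label{eq:cyclesum}
\sum_\gamma\frac{J_\gamma}{4}\sum_{e\in\gamma}
\Bigl[\Bigl(\frac1{b_e}+b_e\Bigr)d_e^2+4b_ew_e(1-y_e^2)\Bigr].
\end{equation}
By Eqs.~\eqref{eq:cycle} and \eqref{eq:Kmono} this is at most
\begin{equation}
K\sum_\gamma\frac{J_\gamma}{4}\sum_{e\in\gamma}\frac{d_e^2}{b_e}
=K\sum_{e:\,J_e>0}m_ed_e^2 .
\end{equation}
An edge without current contributes at most $c_ed_e^2=m_ed_e^2$. This proves Eq.~\eqref{eq:level2}, and with it Eq.~\eqref{eq:main}.

\subsection{The comparison with the symmetrized particle}

Let $b\in(0,1]$ be any upper bound on the edge biases. In terms of $I_S$ alone we have
\begin{subequations}\label{eq:S}
\begin{align}
I(u)&\le\Bigl(1+\frac{\A^2}{4\pi^2}\Bigr)I_S(u),\label{eq:Sa}\\
I(u)&\le\frac{1+b^2\cot^2(\pi/2n)}{1+b^2}\,I_S(u),\label{eq:Sb}\\
I(u)&\le\frac{I_S(u)}{1-\cos(\pi/n)}.\label{eq:Sc}
\end{align}
\end{subequations}
Equation~\eqref{eq:Sa} holds for networks of any size, and follows from Eqs.~\eqref{eq:main} and \eqref{eq:Kmono}. Equation~\eqref{eq:Sc} holds for driving of any strength, and is the case $b=1$ of Eq.~\eqref{eq:Sb}.

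To prove Eq.~\eqref{eq:Sb}, note that at fixed $\delta_e$ the quantity
\begin{equation}
b_e(1-y_e^2)=\sinh\delta_e-\Bigl(b_e+\frac1{b_e}\Bigr)\sinh^2\frac{\delta_e}{2}
\end{equation}
is nondecreasing in $b_e\in(0,1]$. We may thus raise all biases in this term to $b$ and apply Eq.~\eqref{eq:cycle} with $s=b\cot(\pi/2n_\gamma)$. The result is
\begin{equation}
4\sum_{e\in\gamma}b_ew_e(1-y_e^2)\le b\Bigl(\cot^2\frac{\pi}{2n}-1\Bigr)\sum_{e\in\gamma}d_e^2 .
\end{equation}
We insert this in Eq.~\eqref{eq:cyclesum} and use $1\le(b_e+b_e^{-1})/(b+b^{-1})$. This gives $F-F_S\le b^2[\cot^2(\pi/2n)-1]F_S/(1+b^2)$, which implies Eq.~\eqref{eq:Sb}.

\subsection{Diffusion and thermal noise}
\label{sec:noise}

The Legendre transform of Eq.~\eqref{eq:main} is
\begin{equation}
K\Lambda_H(q/K)\le\Lambda(q)\le\Lambda_S(q),
\end{equation}
and its second order in $q$ gives $D_H/K\le\Deff\le D_S$.

Thermal noise replaces each rate function by $\min_{u'}[I(u')+(u-u')^2/4D]$. All our factors are at least one, so Eqs.~\eqref{eq:main} and \eqref{eq:S} remain valid for $D>0$. They also hold in any spatial dimension, since the velocities do not enter the inequalities for $F$.

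\section{Transport properties of specific networks}
\label{sec:cases}

\subsection{Uniform ring of $n$ states}

Consider a ring with forward rates $\vartheta(1+b)^2$ and backward rates $\vartheta(1-b)^2$, where $b=\tanh(\A/4n)$. Its affinity is $\A$. Let the particle run with velocity $v$ in the states $1,\dots,n-1$ and rest in the state $n$.

The cost of an uninterrupted run is $I(v)=\lim_{q\to\infty}[qv-\Lambda(q)]$. The matrix $L+qV-qv$ differs from $L$ only by a term $-qv$ in its last diagonal entry. As $q\to\infty$, one of its eigenvalues tends to $-\infty$ and the others tend to those of $L$ with the last row and column deleted. That matrix is tridiagonal with constant diagonals, and its eigenvalues are
\[
-2\vartheta\bigl[1+b^2-(1-b^2)\cos(l\pi/n)\bigr],\quad l=1,\dots,n-1 .
\]
The largest has $l=1$, so
\begin{equation}
I(v)=4\vartheta\Bigl(\sin^2\frac{\pi}{2n}+b^2\cos^2\frac{\pi}{2n}\Bigr).
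\end{equation}
The references $H$ and $S$ are unbiased rings with rates $\vartheta$ and $\vartheta(1+b^2)$. Therefore
\begin{equation}
\frac{I(v)}{I_H(v)}=K(n,\A),\qquad
\frac{I(v)}{I_S(v)}=\frac{K(n,\A)}{1+b^2}.
\end{equation}

The upper bound in Eq.~\eqref{eq:main} is thus attained for every $n\ge3$ and every $\A\in(0,\infty]$. Equations~\eqref{eq:Sb} and \eqref{eq:Sc} are attained as well, and Eq.~\eqref{eq:Sa} is approached as $n\to\infty$. None of these constants can be lowered.

\subsection{Three velocity states}

We now take the model of Ref.~\cite{RCS}, with one state for each of the velocities $-v,0,+v$. In the notation of that work,
\begin{equation}
\begin{gathered}
\Theta=R_-+R_0+R_+,\qquad \vact=\frac{v}{\Theta}(R_--R_+),\\
\lambda=\sum_{i<j}\bigl(R_iR_j-\vartheta_i^j\vartheta_j^i\bigr).
\end{gathered}
\end{equation}
The principal $2\times2$ minors of $L$ are $\lambda p_i$. Expanding $\chi(z,q)=\det(z-L-qV)$ by degree gives $\chi=\chi_3+\chi_2+\chi_1$, where
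\begin{subequations}\label{eq:chi}
\begin{align}
\chi_3&=z(z^2-v^2q^2),\\
\chi_2&=\Theta z^2-\Theta\vact\,qz-R_0v^2q^2,\\
\chi_1&=\lambda(z-\veff\,q).
\end{align}
\end{subequations}
This cubic is the symbol of the third-order equation for the density derived in Ref.~\cite{RCS}, and $\Lambda(q)$ is its largest real root.

\subsubsection{The diffusion coefficient}

Inserting Eq.~\eqref{eq:expansion} in $\chi=0$ yields
\begin{equation}\label{eq:D3}
\Deff=\frac{v^2R_0+\Theta\,\veff(\vact-\veff)}{\lambda}.
\end{equation}
Reference~\cite{RCS} obtains $v^2R_0/\lambda$ by replacing a memory kernel with its value at the origin. That value is exact at zero drift. At nonzero drift the first-order terms of the kernel also contribute to the variance.

As a check, take the one-way cycle with $\vartheta_-^+=2\vartheta$ and $\vartheta_+^0=\vartheta_0^-=\vartheta$, for which $\veff=v/5$. The variance of $x-\veff t$ over one turn is $26v^2/25\vartheta^2$, and a turn lasts $5/2\vartheta$ on average. Renewal theory then gives $\Deff=26v^2/125\vartheta$. This agrees with Eq.~\eqref{eq:D3} and differs from $v^2R_0/\lambda=v^2/5\vartheta$.

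From now on we assume that detailed balance is broken, so that the three edges carry a common current $J>0$ and form a cycle of affinity $\A$. We label each edge by the opposite state $k$, number the states $1,2,3$ in any order, and write $c_k=JC_k/2$ with $C_k=\coth(f_k/2)$.

Symmetrization preserves the $R_i$ and the $p_i$, so it changes only $\lambda$ in Eqs.~\eqref{eq:chi}. Using $c_e^2-Q_{ij}Q_{ji}=J^2/4$ we find
\[
\lambda_S=\frac{c_1c_2+c_2c_3+c_3c_1}{p_1p_2p_3},\quad
\lambda-\lambda_S=\frac{J^2}{4p_1p_2p_3}.
\]
Diffusion is therefore suppressed by the exact factor
\begin{equation}\label{eq:G}
G\coloneqq\frac{D_S}{\Deff}=\frac{\lambda}{\lambda_S}
=1+\frac{1}{C_1C_2+C_2C_3+C_3C_1}.
\end{equation}
The last denominator is at least $3(C_1C_2C_3)^{2/3}$, and $\ln\coth$ is convex. Hence
\begin{equation}\label{eq:Gbound}
1<G\le1+\tfrac13\tanh^2(\A/6)\le\tfrac43,
\end{equation}
where the middle inequality is an equality for equal forces. The term $\frac13\tanh^2(\A/6)$ is the square of the three-state asymmetry bound of Ref.~\cite{OIK}, and Eq.~\eqref{eq:Gbound} can also be derived from that bound. We now ask whether the Gaussian factor $G$ limits the whole distribution.

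\subsubsection{Diffusive transport}

Let $z=\Lambda_S(q)$, so that $\chi_3+\chi_2+\chi_1/G=0$ at $(z,q)$. By homogeneity, $\chi(Gz,Gq)=G^3\chi_3+G^2\chi_2+G\chi_1$, and thus
\begin{equation}\label{eq:scaling}
\chi(Gz,Gq)=G^2(G-1)\,z\,(z^2-v^2q^2).
\end{equation}

If $\veff=0$, convexity of $\Lambda_S$ and the bound $|x(t)|\le vt$ give $0\le z\le v|q|$. The right side of Eq.~\eqref{eq:scaling} is then nonpositive. A monic cubic is positive beyond its largest real root, so $\Lambda(Gq)\ge G\Lambda_S(q)$. By Eq.~\eqref{eq:LDP},
\begin{equation}\label{eq:manifold}
I_S(u)\le I(u)\le G\,I_S(u)\qquad(\veff=0).
\end{equation}
The factor $G$ is optimal for each such model, because $I(u)/I_S(u)\to D_S/\Deff$ as $u\to0$. The uniform three-state ring has zero drift and equal forces. The best constant on the diffusive manifold at given affinity is therefore $1+\frac13\tanh^2(\A/6)$.

\subsubsection{Ballistic transport}

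If $\veff\ne0$, take $q$ small with $q\veff<0$. Since $|\veff|<v$, we have $-v|q|<z<0$, and Eq.~\eqref{eq:scaling} is positive. Near the origin $\chi$ increases with its first argument, because $\partial_z\chi(0,0)=\lambda>0$. Hence $\Lambda(Gq)<G\Lambda_S(q)$, which by Legendre duality means that $I(u)>G\,I_S(u)$ for some $u$. For an irreversible three-state particle, therefore, \emph{the bound $I\le G\,I_S$ holds at all $u$ if and only if the drift vanishes}.

The bound valid for all rates is
\begin{equation}\label{eq:three}
I(u)\le\Bigl[1+\tanh^2\frac{\A}{8}\Bigr]I_S(u)\le2I_S(u).
\end{equation}
It is proved in Appendix~\ref{app:three}. Here we show that it is optimal.

Fix $J$ and a finite $\A=8a$. Put the force $4a$ on the edge between the states $-$ and $0$, and the force $2a$ on the other two edges. These data fix the fluxes. Define the rates by $\vartheta_i^j=Q_{ij}/p_i$ with
\begin{equation}
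(p_-,p_0,p_+)=\Bigl(\frac\varepsilon2,\ \varepsilon,\ 1-\frac{3\varepsilon}{2}\Bigr),\qquad\varepsilon\to0 .
\end{equation}
The condition $u=0$ means $\mu_+=\mu_-$. It implies $g_-^2+g_0^2=1/\varepsilon$ and $g_+=O(1)$.

In Eq.~\eqref{eq:edgeform} choose $\delta_e=2a$ on the first edge, so that $y_e=0$ there, and $\delta_e=-a$ on the other two. Uniformly over the admissible $\mu$,
\begin{multline}
F(\mu)\ge\frac J2\Bigl[\frac{\coth a}{\varepsilon}+(g_--g_0)^2\coth2a\\
+2g_-g_0\tanh a\Bigr]-O(\varepsilon^{-1/2}).
\end{multline}
Since $2g_-g_0=\varepsilon^{-1}-(g_--g_0)^2$ and $\coth2a>\tanh a$,
\begin{equation}
I(0)\ge\frac{J}{2\varepsilon}(\coth a+\tanh a)-O(\varepsilon^{-1/2}).
\end{equation}
The choice $\mu=(\frac14,\frac12,\frac14)$ gives $I_S(0)\le(J/2\varepsilon)\coth a+O(\varepsilon^{-1/2})$. Together with Eq.~\eqref{eq:three}, this shows that $I(0)/I_S(0)\to1+\tanh^2(\A/8)$. The value $2$ is approached as $\A\to\infty$. The extremal event is thus the stalling of a strongly drifting particle.

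\subsection{Networks with hidden states}

Suppose that an observer resolves the velocity but not the internal state. The observer can measure the fraction of time $P_\alpha$ spent at each velocity and the frequencies $\mathcal Q_{\alpha\beta}$ of switches between velocities. These define a reversible chain with rates $M_{\alpha\beta}/P_\alpha$, where $M_{\alpha\beta}=(\sqrt{\mathcal Q_{\alpha\beta}}+\sqrt{\mathcal Q_{\beta\alpha}})^2/4$. Let $I_\textrm{obs}$ be its rate function.

By the Cauchy-Schwarz inequality, the sum of the $m_e$ over all edges joining the classes $\alpha$ and $\beta$ is at most $M_{\alpha\beta}$. Restricting the minimization of $F_H$ to vectors $g$ that are constant on each class gives $I_H\le I_\textrm{obs}$. Equation~\eqref{eq:main} then implies
\begin{equation}
\rho\coloneqq\frac{I(u)}{I_\textrm{obs}(u)}\le K(n,\A).
\end{equation}
A value $\rho>1$ at any $u$ thus requires an internal cycle of affinity at least $2\pi\sqrt{\rho-1}$, however many states are hidden. Such values do occur: the one-way uniform ring has $\rho=n-1$ at $u=v$, although its two visible velocities carry no net current between them.

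\section{Conclusions and final remarks}
\label{sec:conc}

We have found the largest factor by which internal irreversibility can raise the cost of a displacement fluctuation. Relative to the closest reversible particle it is $K(n,\A)$, and a uniform ring attains it for every cycle length and affinity. Relative to the symmetrized particle it is $1+\A^2/4\pi^2$ when only the affinity is limited, and $1/[1-\cos(\pi/n)]$ when only the cycle length is limited. A large effect therefore needs both strong driving and long cycles. Since the proofs bound $F(\mu)$ itself, they apply to the time average of any state observable of a finite irreducible Markov chain.

For three velocity states, irreversibility divides the diffusion coefficient by at most $4/3$, whereas it can nearly double the cost of a rare event. On the diffusive manifold of Ref.~\cite{RCS}, and for no other irreversible choice of rates, the largest relative effect occurs at the Gaussian center of the distribution.

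These results concern the long-time limit, and the statements of optimality refer to the active part of the motion. We have not determined the best constant relative to $I_S$ when a finite affinity and a cycle length $n\ge4$ are prescribed together. It lies between $K/[1+\tanh^2(\A/4n)]$ and $K$. Finite observation times and position-dependent rates are natural next cases.

\appendix

\section{A weighted discrete Wirtinger inequality}
\label{app:W}

Equation~\eqref{eq:W} is a weighted form of the Fejes T\'oth-Lenhard inequality \cite{Lenhard}; see Ref.~\cite{Izmestiev} for a closely related statement. Our use of it parallels the continuum relation between a ring with half a flux quantum and the Exner-Harrell-Loss inequality \cite{EHL,DELL}. We include a proof for completeness.

Number the states of the cycle $1,\dots,l$, with the edge $k$ joining $k$ to $k+1$ and $g_{l+1}=g_1$. Put
\[
\tau_k=\sum_{j<k}\alpha_j,\qquad
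Z_k=g_k\exp\Bigl(\textrm i\sum_{j<k}\theta_j\Bigr),
\]
so that $\tau_{l+1}=\pi$ and $Z_{l+1}=-Z_1$. On $[\tau_k,\tau_{k+1}]$ define
\begin{equation}
Z(\tau)=\frac{Z_k\sin(\tau_{k+1}-\tau)+Z_{k+1}\sin(\tau-\tau_k)}{\sin\alpha_k}.
\end{equation}
This function is continuous and piecewise smooth, with $Z(\pi)=-Z(0)$. Its Fourier series contains only $e^{\textrm ir\tau}$ with $r$ odd, so $\int_0^\pi(|Z'|^2-|Z|^2)\,d\tau\ge0$.

On each interval $Z''=-Z$, and the integral reduces to the boundary values of $\textrm{Re}(\bar ZZ')$. This gives
\begin{equation}
\sum_k\frac{(g_k^2+g_{k+1}^2)\cos\alpha_k-2g_kg_{k+1}\cos\theta_k}{\sin\alpha_k}\ge0 .
\end{equation}
The numerator equals $d_k^2\cos\alpha_k-4w_k[\sin^2(\alpha_k/2)-\sin^2(\theta_k/2)]$, and Eq.~\eqref{eq:W} follows.

\section{The optimal constant for three states}
\label{app:three}

Let $\kappa=\tanh^2(\A/8)$. We prove $F\le(1+\kappa)F_S$, which implies Eq.~\eqref{eq:three}. For a one-way cycle this reduces to the three-variable case of Kober's inequality between arithmetic and geometric means \cite{Kober}. Below, $\{i,j,k\}=\{1,2,3\}$, so that $d_k^2=(g_i-g_j)^2$ and $w_k=g_ig_j$.

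Equation~\eqref{eq:constraint} and the Cauchy-Schwarz inequality give $\sum b_kw_ky_k^2\ge(\sum b_k)^2/\sum(b_k/w_k)$. By Eqs.~\eqref{eq:edgeform} and \eqref{eq:X},
\begin{align}
\frac{F-F_S}{J}&\le\sum_kb_kw_k-\frac{(\sum_kb_k)^2}{\sum_kb_k/w_k}\nonumber\\
&=\frac{\sum_kb_ib_j\,g_kd_k^2}{\sum_kb_kg_k},
\end{align}
where the second line uses $w_k=g_1g_2g_3/g_k$. Since $F_S=\frac J2\sum C_kd_k^2$, it suffices to show that
\begin{equation}\label{eq:target}
2\sum_kb_ib_j\,g_kd_k^2\le\kappa\Bigl(\sum_kb_kg_k\Bigr)\Bigl(\sum_kC_kd_k^2\Bigr).
\end{equation}
Adding a constant to all the $g_k$ leaves the $d_k$ unchanged, so both sides are affine in that constant. It is therefore enough to check Eq.~\eqref{eq:target} when the smallest $g_k$ is zero, and to compare the two slopes.

Both checks use
\begin{equation}\label{eq:tanh}
\tanh x\,\tanh x'\le\tanh^2\sqrt{xx'}\le\tanh^2\frac{x+x'}{2}
\end{equation}
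for $x,x'>0$. This holds because $\ln\tanh x$ is concave in $\ln x$: its derivative with respect to $\ln x$ is the decreasing function $2x/\sinh2x$. We also use $\sqrt{f_k(f_i+f_j)}\le\A/2$. If $\A=\infty$, then $\kappa=1$, and the two estimates below follow directly from $b_k\le1\le C_k$.

\paragraph{The case $g_3=0$.} The left side of Eq.~\eqref{eq:target} is $2b_3g_1g_2(b_1g_1+b_2g_2)$. On the right side,
\[
\sum_kC_kd_k^2\ge C_1g_2^2+C_2g_1^2\ge2g_1g_2\sqrt{C_1C_2}.
\]
The inequality then follows from
\begin{equation}
\frac{b_3}{\sqrt{C_1C_2}}\le\tanh\frac{f_3}{4}\tanh\frac{f_1+f_2}{4}\le\kappa .
\end{equation}

\paragraph{The slopes.} We need $2\sum_kb_ib_jd_k^2\le\kappa(\sum_kb_k)\sum_kC_kd_k^2$. This holds term by term, because
\begin{align}
\frac{2b_ib_j}{(b_1+b_2+b_3)C_k}&\le\frac{\sqrt{b_ib_j}}{C_k}
\le\tanh\frac{f_i+f_j}{8}\tanh\frac{f_k}{2}\nonumber\\
&\le\tanh^2\frac{\sqrt{f_k(f_i+f_j)}}{4}\le\kappa .
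\end{align}
This completes the proof.

\end{document}
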